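# Additive Quasi-Isometries for Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasi-isometry preserves distances up to a multiplicative and an additive error. The multiplicative error can be removed when the target is a tree or has bounded pathwidth. Nguyen, Scott, and Seymour left the case of bounded treewidth open, already for treewidth two.

We show that every connected graph quasi-isometric to a graph of treewidth $k$ is quasi-isometric, with additive error only, to a graph of treewidth $2^{O(k^2)}$. In particular, graphs of bounded cliquewidth have the distances of graphs of bounded treewidth, up to an additive constant.

We also show that for every sufficiently large $k$ the treewidth has to increase. Hence the multiplicative error cannot always be removed within a class closed under contracting and subdividing edges.

**Keywords:** coarse graph theory, quasi-isometry, treewidth, shortest paths, potentials.

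## 1 Introduction

**Quasi-isometries: trees, pathwidth, and treewidth.** Coarse graph theory describes a graph by comparing its distances with those of a simpler graph. For integers $L\ge1$ and $C\ge0$, a map $\varphi\colon V(G)\to V(H)$ is an *$(L,C)$-quasi-isometry* if
$$L^{-1}d_G(x,y)-C\le d_H(\varphi(x),\varphi(y))\le L\,d_G(x,y)+C$$
for all $x,y$, and every vertex of $H$ is within distance $C$ of the image. It is *additive* if $L=1$. An additive quasi-isometry determines every distance up to a constant, however large the distance is.

A graph that is quasi-isometric to a tree has an additive quasi-isometry to a tree [1, 4, 9]. Nguyen, Scott, and Seymour [11] proved the analogous statement for bounded pathwidth. In fact, they showed that the edges of the given target can be assigned nonnegative integer lengths that make the given map additive. They conjectured that such a reweighting exists for every target, which Davies, Hatzel, and Hickingbotham [6] disproved.

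Two questions from this work remain.

1. Does a quasi-isometry to a graph of bounded treewidth yield an additive one to some graph of bounded treewidth?
2. If the target belongs to a class closed under contracting and subdividing edges, can an additive target be found in the same class?

The first question was left open even for targets of treewidth two. Chakraborty [2] treats the special case of graphs with no $K_{2,3}$ as an induced minor. We answer the first question positively and the second negatively.

**Removing the multiplicative error.** Our first result is the following.

**Theorem 1.1.** *Let $G$ be a connected graph with an $(L,C)$-quasi-isometry to a graph of treewidth at most $k$, where $k\ge1$. Then $G$ has a $(1,C')$-quasi-isometry to a graph of treewidth $2^{O(k^2)}$, where $C'=O_k(L(L+C))$.*

The new treewidth does not depend on $L$ or $C$, and $G$ may be dense. For example, we obtain the following.

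**Corollary 1.2.** *Every connected graph of cliquewidth at most $k$ has a $(1,O_k(1))$-quasi-isometry to a graph of treewidth $2^{O(k^2)}$.*

**Proof techniques.** Our starting point is the use of potentials by Chakraborty, Ordyniak, and Siebertz [3]. A path is shortest exactly when some $1$-Lipschitz function increases along it at full speed. They turn this classical certificate into a labeling with boundedly many labels, from which the potential is recovered by telescoping. They also use that a potential has few profiles on a small connected set.

We apply these ideas when merging shortest paths that pass close to one another. Every merge causes a small error, and these errors can add up. We therefore merge paths only where several rounded potentials agree. There are boundedly many rounded profiles at each place, and by telescoping each potential contributes its rounding error only once.

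To select the potentials, we divide a tree decomposition into nested epochs, in the spirit of Colcombet's deterministic factorizations [5]. The number of levels is bounded because only $k+1$ disjoint paths can cross a bag. As in [11], we shortcut between the first and last contacts with a shortest path. This gives one sparse tree that represents the shortest paths from a single source. A second use of epochs combines such trees to represent all distances.

**Limitations.** For trees and for pathwidth, reweighting the target suffices. For treewidth, even an entirely new target of the same treewidth may not exist.

**Theorem 1.3.** *There is $k_0$ such that for all $k\ge k_0$ and all $C$ there are connected graphs $G,H$ on the same vertex set with the following properties.*

1. *$H$ has treewidth at most $k$, and $d_G\le d_H\le 2d_G$.*
2. *No map $\psi$ from $V(G)$ to a graph $F$ of treewidth at most $k$ satisfies $|d_F(\psi(x),\psi(y))-d_G(x,y)|\le C$ for all $x,y$.*

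For $k\ge2$, the connected graphs of treewidth at most $k$ are closed under contracting and subdividing edges. Thus the second question has a negative answer. It also follows that the reweighting theorem of [11] does not extend from pathwidth to treewidth. We do not determine the optimal treewidth in Theorem 1.1.

**Proof techniques.** We prescribe fourteen potentials on a graph of bounded treewidth. They certify two families of unique shortest paths that use every edge equally often but never make the same turn. We then shorten the turns of one family. A target of the same treewidth must route both families through common vertices, so it cannot reproduce the difference.

**Organization.** Section 2 fixes notation, and Section 3 introduces epochs. Section 4 treats one source, and Section 5 proves Theorem 1.1. We prove Theorem 1.3 in Section 6 and give applications in Section 7.

## 2 Preliminaries

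### 2.1 Graphs, walks, and errors

Graphs are finite, edge lengths are nonnegative, and a walk may stay at a vertex for several steps. Until the end of Section 5 we fix $k\ge1$ and write $\alpha\lesssim\beta$ for $\alpha\le\beta+O_k(1)$. We only chain a number of such inequalities that is bounded in terms of $k$.

An *error function* on a finite linear order assigns a number $e(u,v)\ge0$ to each pair $u\le v$, with $e(u,u)=0$ and $e(u,w)\le e(u,v)+e(v,w)$. Our error functions have the form
$$e(u,v)=\max\{0,\ \delta(q_u,q_v)-(\lambda_v-\lambda_u)\}.\tag{1}$$
Here $\delta$ is a pseudometric, and $q_u$ is a point reached after length $\lambda_u$ along some path. A *step* is a pair of consecutive elements of the order.

**Lemma 2.1.** *Let some steps be colored, using at most $m$ colors. Suppose that an interval has error at most $c$ whenever it has no colored step, and whenever its first and last steps, possibly equal, have the same color. Then the whole order has error at most $(2m+1)c$.*

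*Proof.* Go to the first colored step, jump to the end of the last step of that color, and repeat. This uses at most $m$ jumps and $m+1$ uncolored intervals. ∎

### 2.2 Treewidth and elimination trees

Let $H$ have treewidth at most $k$, and let $a\in V(H)$. Choose a rooted tree decomposition of width at most $k$ with root bag $\{a\}$, in which every other bag has exactly one vertex absent from its parent bag. Identifying each node with that vertex gives an *elimination tree* $T$ on $V(H)$.

We write $u\le v$ if $u$ is an ancestor of $v$, allowing equality, and $[u,v]$ for the path between them. Adjacent vertices of $H$ are comparable. Let $D(v)$ be the set of descendants of $v$, including $v$. Let $N(v)$ be the set of vertices outside $D(v)$ with a neighbor in $D(v)$. It consists of at most $k$ ancestors of $v$. Put
$$B(v):=N(v)\cup\{v\},\qquad D[v]:=N(v)\cup D(v).$$

The sets $B(v)$ form a tree decomposition. Hence, for $s\le u\le v$, every walk from $B(s)$ to $B(v)$ meets $B(u)$. Also $D[u]\subseteq D[s]$. Every walk has a *topmost* vertex, which is an ancestor of all its vertices.

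**Lemma 2.2.** *Let $Q$ be a walk with topmost vertex $t_0$ and last vertex $t_1$. For $u\in[t_0,t_1]$, let the checkpoint $q_u$ be the last position of $Q$ in $B(u)$.*

1. *The checkpoints occur in the order of $[t_0,t_1]$. The first is at $t_0$, and the last is the end of $Q$.*
2. *From $q_u$ on, the walk stays in $D[u]$.*
3. *If $p\in[t_0,t_1]$ is the parent of $u$ and $q_p\ne q_u$, then the walk stays in $D[u]$ from $q_p$ on.*

*Proof.* The first statement follows from the separation property. A final segment of $Q$ that avoids $N(u)$ lies in $D(u)$, and the position preceding it lies in $D[u]$. Both $B(u)$ and $B(p)$ contain $N(u)$, so the other statements follow. ∎

### 2.3 Fibred graphs

A *fibred graph* consists of a connected graph $X$ with edge lengths in $[0,1]$, a graph $H$ of treewidth at most $k$, and a surjection $\pi\colon V(X)\to V(H)$. Every fibre must be a clique, and distinct vertices of $H$ must be adjacent exactly when an edge of $X$ joins their fibres.

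We write $d$ for the distance in $X$ and identify each vertex of $H$ with a fixed vertex of its fibre. Fibres have diameter at most $1$, and adjacent vertices of $H$ have $d$-distance at most $3$. The part of $X$ over a connected induced subgraph of $H$ is again fibred.

**Lemma 2.3.** *Let $G$ be as in Theorem 1.1, and put $r:=L(2L+3C)$. There is a fibred graph with $V(G)\subseteq V(X)$ such that $rd=d_G$ on $V(G)$ and every vertex of $X$ has distance zero from $V(G)$.*

*Proof.* Let $\varphi$ be the quasi-isometry, and put $\pi:=\varphi$ on $V(G)$. For each edge $xy$ of $G$, choose a shortest path from $\varphi(x)$ to $\varphi(y)$. Subdivide $xy$ once for each interior vertex of this path, and extend $\pi$ accordingly. Give the first resulting edge length one and the others length zero.

Every vertex $z$ now has distance zero from some $y\in V(G)$ such that $\pi(z)$ and $\varphi(y)$ have distance at most $L+C$ in the target. Two vertices in one fibre therefore have distance at most $L(2(L+C)+C)=r$. Join them by an edge whose length is their distance. Finally, divide all lengths by $r$, and let $H$ be the image of the resulting graph. ∎

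## 3 Dividing an elimination tree into epochs

Suppose that every $s\in V(H)$ has a set $\mathcal R_s$ of walks in $H$, called the *rays at $s$*. We assume that they start in $B(s)$ and that $\mathcal R_s$ is closed under taking initial segments. Two walks *meet above $v$* if they share a vertex that is an ancestor of $v$.

We assign to each vertex $v$ its *tops* $s_1(v)\le\dots\le s_{k+2}(v)$. All tops of the root equal the root. Now let $v$ have parent $p$. Let $j\ge0$ be largest such that there are rays $\rho_i\in\mathcal R_{s_i(p)}$, for $1\le i\le j$, that end in $B(v)$ and of which no two meet above $v$. Put
$$s_i(v):=\begin{cases}s_i(p),&i\le j,\\ v,&i>j.\end{cases}$$

The ends of these rays are distinct, so $j\le k+1$ and $s_{k+2}(v)=v$. The vertices with a common $i$-th top form an *epoch* of level $i$. By construction,
$$s_i(v)\le u\le v\quad\Longrightarrow\quad s_l(u)=s_l(v)\text{ for all }l\le i.\tag{2}$$

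Let $\operatorname{Life}(s)$ consist of the vertices with top $s$ and their children. This is a subtree rooted at $s$. Every vertex lies in at most $k+3$ of these subtrees.

The next lemma turns two estimates into a bound that is independent of the depth of $T$.

**Lemma 3.1.** *Let $e$ be an error function on $[t_0,t_1]$. For all $u<u'$ on this path with $u'\in\operatorname{Life}(u)$, let $\sigma(u,u')\in\mathcal R_u$ end in $B(u')$. Assume the following.*

*(a) Every step has error at most $c$.*

*(b) Suppose that $s\le u_1<u_2\le u_3<u_4$, that $s$ is a top of $u_4$, and that one ray at $s$ meets $\sigma(u_1,u_2)$ above $u_2$ and $\sigma(u_3,u_4)$ above $u_4$. Then*
$$e(u_1,u_4)\le e(u_1,u_2)+e(u_3,u_4)+c.$$

*Then $e(t_0,t_1)=O_k(c)$.*

*Proof.* Let $s_0(v)$ be the root. We show by downward induction on $j$ that $e(u,v)\le c_j=O_k(c)$ whenever $s_j(v)\le u\le v$. For $j=k+2$ we have $u=v$. The case $j=0$ is the assertion.

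Let $j\le k+1$ and $u<v$. Let $u_1<\dots<u_m$ be the vertices $w$ with $u<w\le v$ and $s_{j+1}(w)=w$. They cut $[u,v]$ into $m+1$ intervals. Each has error at most $c_{j+1}+c$, by induction and (a). We may therefore assume $m\ge2$.

Since $s_j(v)\ne v$, there are rays $\rho_l\in\mathcal R_{s_l(v)}$, for $1\le l\le j$, that end in $B(v)$ and of which no two meet above $v$. Fix $i<m$, and let $p$ be the parent of $u_{i+1}$. Each $\rho_l$ has an initial segment ending in $B(u_{i+1})$, and $s_l(p)=s_l(v)$ by (2). Moreover, $s_{j+1}(p)=u_i$.

The top of level $j+1$ changes at $u_{i+1}$. Hence $\sigma(u_i,u_{i+1})$ meets some $\rho_l$ above $u_{i+1}$. Give the step from $u_i$ to $u_{i+1}$ the color $l$. By (b), Lemma 2.1 applies to the order $u_1,\dots,u_m$ with the bound $2c_{j+1}+3c$. Adding the first and last intervals completes the induction. ∎

## 4 Representing shortest paths from one source

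We first represent the shortest paths from one vertex by a tree with few nodes over each vertex of $H$. A path in a rooted tree is *monotone* if one end is an ancestor of the other. Put $W:=3^{2(k+1)(k+2)+1}$.

**Theorem 4.1.** *For every fibred graph and every $a\in V(H)$, there is a rooted tree $\mathcal T$ with edge lengths in $\{0,1\}$ and a map $\pi\colon V(\mathcal T)\to V(H)$ such that:*

1. *The root lies over $a$, adjacent nodes lie over equal or adjacent vertices, and every vertex has between $1$ and $W$ nodes over it.*
2. *The length of every monotone path with ends $c,c'$ differs from $d(\pi(c),\pi(c'))$ by $O_k(1)$.*

We define finite labels, grow a tree whose nodes are label classes, and then bound its error.

### 4.1 Rounded potentials

Root the elimination tree at $a$. Let the rays at $s$ be the projections of all shortest paths of $X$ that start at a vertex of $B(s)$. This determines the tops. Let $S(t)$ be the union of the sets $B(s)$ over all tops $s$ of $t$. Then $|S(t)|\le(k+1)(k+2)$.

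Put $f_x:=d(x,\cdot)$ and $f:=f_a$. The *$t$-label* of $y\in V(X)$ consists of the integers
$$\lfloor f(y)\rfloor\qquad\text{and}\qquad \lfloor f(y)+f_x(y)\rfloor,\quad\lfloor f(y)-f_x(y)\rfloor\quad(x\in S(t)).$$
Each entry takes at most three values on a fibre, so a fibre has at most $W$ different $t$-labels. Since $f_x$ is $1$-Lipschitz, every entry is nondecreasing along a shortest path leaving $a$.

### 4.2 Growing the tree

During the construction, each $z\in V(H)$ receives a *stamp* $\tau(z)\le z$. The *nodes over $z$* are then the classes of vertices in its fibre with equal $\tau(z)$-label.

Start with $\tau(a):=a$ and with the node containing $a$ as the root. Process the vertices $t$ of $H$, ancestors first. If $t$ has no stamp, put $\tau(t):=t$. While some node over $t$ is not yet in the tree, choose a shortest path $\gamma$ from a vertex of this node to $a$. Starting with this node, repeat the following operations.

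- Go to the last vertex of $\gamma$ in the current node, and then to the next vertex $y$ of $\gamma$.
- If $\pi(y)$ has no stamp, give it the stamp $t$.
- Make the node containing $y$ the parent of the current node. Stop if this parent is already in the tree, and otherwise continue from it.

The added nodes form a *branch*. We say that the branch and its nodes are *born at $t$*, and we call $\gamma$ its *guide*. Every node of the branch meets the guide. The root is a branch by itself, born at $a$, with a one-vertex guide.

When $t$ is processed, all nodes over $N(t)$ are already in the tree. A branch born at $t$ therefore lies over $D(t)$. Together with the processing order, this gives three facts.

- If a node over $z$ is born at $t$, then $\tau(z)\le t\le z$.
- The parent of a node born at $t$ is born at an ancestor of $t$.
- Some node over $z$ is born at $\tau(z)$.

Call a branch *old for $s$* if it is born at an ancestor of $s$ and has a node over $D[s]$. Such a branch has a node over $B(s)$, because it starts over $s$ or outside $D(s)$. Hence at most $(k+1)W$ branches are old for $s$.

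Let $h(c)$ be the value of $\lfloor f\rfloor$ on a node $c$. Passing from a node to a child increases $h$ by $0$ or $1$, and we use this increase as the edge length. Statement 1 of Theorem 4.1 now holds. Since $|h(c)-f(\pi(c))|\le2$, a monotone path has length at most $d(\pi(c),\pi(c'))+4$. It remains to show that it cannot be much shorter than this distance.

### 4.3 Bounding the error

**Lemma 4.2.** *Let $Q$ be a descending path from $c$ to $c'$ that lies over $D[s]$, and let $c'$ be born at $b$.*

1. *If $b\le s$, then $d(\pi(c),\pi(c'))\lesssim h(c')-h(c)$.*
2. *If $b\le v$ for some vertex $v$ with top $s$, then $|f_x(\pi(c))-f_x(\pi(c'))|\lesssim h(c')-h(c)$ for every $x\in B(s)$.*

*Proof.* Two vertices $y,y'$ of one guide satisfy $d(y,y')=|f(y)-f(y')|$. Thus both inequalities hold for any subpath whose ends project to vertices within distance $4$ of one guide.

For statement 1, every node of $Q$ belongs to a branch that is old for $s$. Color each edge by the branch of its lower end, and apply Lemma 2.1.

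For statement 2, consider a node of $Q$ over $z$. We have $\tau(z)\le b\le v$, so $\tau(z)$ is comparable with $s$. If $\tau(z)<s$, then some branch that is old for $s$ has a node over $z$. Whenever an edge of $Q$ has an end of this kind, color it by one such branch. The first paragraph handles intervals whose first and last edges have the same color.

On an uncolored interval, all stamps lie in $[s,v]$. By (2), the vertex $s$ is a top of each of them. The two functions $\lfloor f\pm f_x\rfloor$ are therefore constant on each node of the interval, and they do not decrease from a node to its child. For vertices $y,y'$ in the first and last nodes, we obtain
$$|f_x(y')-f_x(y)|\le f(y')-f(y)+1.$$
Lemma 2.1, with the pseudometric $|f_x(\cdot)-f_x(\cdot)|$, finishes the proof. ∎

*Proof of Theorem 4.1.* Let $Q$ be a descending path. Apply Lemma 2.2 to its projection. The part of $Q$ before $q_{t_0}$ has bounded error by Lemma 4.2(1) with $s=t_0$.

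For the rest, use the error function (1) with $\delta=d$ and $\lambda_u=h(q_u)$. Inside distances and potentials, we identify a checkpoint with its projection. Let $\sigma(u,u')$ be the projection of a shortest path from $q_u$ to $q_{u'}$. We verify the assumptions of Lemma 3.1.

The node $q_u$ is born at an ancestor of $u$. Hence (a) follows from Lemma 2.2(3) and Lemma 4.2(1).

For (b), write $q_i,\lambda_i$ for $q_{u_i},\lambda_{u_i}$. Let the ray at $s$ start at $x\in B(s)$, and let $y,y'$ be its two meeting vertices. Both are within distance $1$ of one shortest path from $x$. Lemma 4.2(2), applied between $q_2$ and $q_3$ with $v=u_4$, therefore gives
$$d(y,y')\lesssim|f_x(y)-f_x(y')|\lesssim d(y,q_2)+(\lambda_3-\lambda_2)+d(q_3,y').$$
Moreover, $y$ is within distance $1$ of a shortest path from $q_1$ to $q_2$. The same holds for $y'$ and $q_3,q_4$. Consequently,
$$d(q_1,q_4)\lesssim d(q_1,q_2)+(\lambda_3-\lambda_2)+d(q_3,q_4).$$
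This proves (b), and Lemma 3.1 completes the proof. ∎

## 5 Representing all shortest paths

We now combine the trees from Section 4 to prove the following weighted form of Theorem 1.1.

**Theorem 5.1.** *For every fibred graph there is a graph $F$ of treewidth $2^{O(k^2)}$, with integer edge lengths of size $O_k(1)$ and with $V(H)\subseteq V(F)$. Every vertex of $F$ is in $V(H)$ or adjacent to it, and the distance $\delta$ in $F$ satisfies $d\le\delta\lesssim d$ on $V(H)$.*

### 5.1 Trees for the epochs

Fix an elimination tree of $H$. Let $d_s$ be the distance in the part of $X$ over $D[s]$. For $s\le u$ we have $d\le d_s\le d_u$ on $D[u]$.

For each $s$ and $x\in B(s)$, apply Theorem 4.1 to the component of this part containing $x$. We obtain a tree $\mathcal T_{s,x}$ rooted over $x$, and we call $s$ its *owner*. The rays at $s$ are now the projections of the paths starting at the roots of these trees. From here on, tops and the sets $\operatorname{Life}(s)$ refer to these rays.

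The *core nodes* of $\mathcal T_{s,x}$ are those over $N(s)\cup\operatorname{Life}(s)$. The root is a core node. Form a tree $\mathcal U_{s,x}$ by joining every other core node to its nearest proper core ancestor through a private copy of the path between them. We call these paths *links*. Monotone paths in $\mathcal U_{s,x}$ still satisfy Theorem 4.1(2) for $d_s$.

Write $s\prec v$ if $v\in D(s)\setminus\operatorname{Life}(s)$. Then $s\prec u\le v$ implies $s\prec v$, so $\prec$ is a strict partial order.

If a link has interior nodes, they lie over one set $D(v)$, where $v$ is minimal with $s\prec v$. The ends of the link then lie over $N(v)$. A link is determined by its lower end, so at most $kW$ links enter this set $D(v)$. It follows that $\mathcal U_{s,x}$ has at most $kW^2$ nodes over each vertex.

### 5.2 Deleting redundant strands

Links of many different owners may pass over one vertex. We remove most of them.

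For $s\prec v$, a *strand at $v$* of $\mathcal U_{s,x}$ is a subpath of a link whose ends lie over $N(v)$ and whose nonempty interior lies over $D(v)$. Its *type* is the set of projections of its ends. There are at most $k^2$ types at $v$. If $s\prec u\le v$, then every strand at $v$ lies in a unique strand at $u$.

Process the vertices $v$, ancestors first. A strand at $v$ is *present* if it does not lie in a strand deleted earlier. We delete the interior of a present strand with owner $s$ if there is a present strand at $v$ of the same type with an owner $s'\prec s$. The other present strands *survive at $v$*.

By choosing $s'$ minimal under $\prec$, we see that every deleted strand has a surviving *substitute* of the same type with such an owner. The ends of a present strand are never deleted. Indeed, they lie over proper ancestors of $v$, so they could only have been deleted earlier, together with the strand.

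**Lemma 5.2.** *Only $O_k(1)$ strands survive at a vertex $v$. The trees with owners $s\le v$ have $2^{O(k^2)}$ undeleted nodes over $v$ in total.*

*Proof.* Consider the owners of the surviving strands of one type. They are ancestors of $v$, and no two are related by $\prec$. The lowest of them therefore lies in $\operatorname{Life}(s)$ for each such owner $s$. Hence there are at most $k+3$ owners per type.

An undeleted node over $v$ with owner $s\le v$ either lies on a surviving strand at $v$ or has $v\in\operatorname{Life}(s)$. Thus at most $(k^2+1)(k+3)$ owners contribute. Each has at most $k+1$ trees, with at most $kW^2$ nodes over each vertex. Both bounds follow, since a strand at $v$ is determined by its lower end. ∎

### 5.3 The target graph

Let $\Lambda=O_k(1)$ be an integer bounding the error in Theorem 4.1(2). We build $F$ as follows.

- Take $H$, with all edges of length $3$.
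- From each $\mathcal U_{s,x}$, add the forest induced by its undeleted nodes over $D(s)$.
- Join each added node to its projection by an edge of length $\Lambda$.

In every bag of a tree decomposition of $H$, insert all added nodes over the vertices of the bag. By Lemma 5.2, this gives a decomposition of $F$ of width $2^{O(k^2)}$.

A path inside an added forest consists of at most two monotone paths. Its length is therefore at least the $d$-distance between the projections of its ends, minus $2\Lambda$. Entering and leaving the forest costs $2\Lambda$. This proves $\delta\ge d$.

For the upper bound, we first show that the deletions cause only bounded error.

**Lemma 5.3.** *If $c,c'$ are core nodes on one monotone path of $\mathcal T_{s,x}$, then $\delta(\pi(c),\pi(c'))\lesssim d_s(\pi(c),\pi(c'))$.*

*Proof.* Let $\Sigma$ be the set of strands surviving at $s$. Consider a monotone path $P$ with undeleted ends that lies in $\mathcal U_{s,x}$ or in a strand of $\Sigma$. Let $o\le s$ be its owner. We prove that the $\delta$-distance between the projections of its ends exceeds its length by $O_k(1)$. This implies the lemma by Theorem 4.1(2).

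We use induction on the number of strands in $\Sigma$ with an owner $o'\prec o$. By Lemma 5.2, the induction has bounded depth.

Cut $P$ at its undeleted nodes. Each resulting step is an edge or a deleted strand. Such a strand was deleted at some $v>s$, and its substitute has an owner $o'\prec o$. In particular, $o'\prec s$. The substitute therefore lies in a strand at $s$. That strand belongs to $\Sigma$, because the substitute is present at $v$. We use this member of $\Sigma$ as the color of the step.

An uncolored interval is a path of $F$, except for its $O_k(1)$ nodes over $N(o)$. We bypass these through $H$ at bounded cost.

Now suppose that the first and last steps of an interval have the same color, with owner $o'$. Its ends project to vertices $y,y'$ that are also the projections of two undeleted nodes on that strand. The induction hypothesis and Theorem 4.1(2) give
$$\delta(y,y')\lesssim d_{o'}(y,y')\le d_o(y,y').$$
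By Theorem 4.1(2) again, the last term exceeds the length of the interval by $O_k(1)$. Lemma 2.1 completes the induction. ∎

*Proof of Theorem 5.1.* It remains to prove $\delta\lesssim d$. Split a shortest path of $X$ at a vertex with topmost projection. It suffices to treat each half, directed away from that vertex.

Take the checkpoints of Lemma 2.2, and let $\lambda_u$ be the length of the half up to $q_u$. The part before $q_{t_0}$ starts and ends over the same vertex, so we may ignore it. We use the error function (1), again identifying checkpoints with their projections. By Lemma 2.2(2),
$$d_s(q_u,q_{u'})\le\lambda_{u'}-\lambda_u+2\qquad(s\le u\le u').\tag{3}$$

For $u'\in\operatorname{Life}(u)$, let $\sigma(u,u')$ be a ray of $\mathcal T_{u,q_u}$ ending at $q_{u'}$. Every ancestor of $u'$ in $D[u]$ belongs to $N(u)\cup\operatorname{Life}(u)$. In particular, this ray ends at a core node. Lemma 5.3 and (3) give assumption (a) of Lemma 3.1.

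For (b), write $q_i$ for $q_{u_i}$, and let $y,y'$ be the meeting vertices. By the same observation, they are projections of core nodes on the rays that meet there. Lemma 5.3, the triangle inequality, Theorem 4.1(2), and (3) give
$$\begin{aligned}
\delta(q_1,q_4)&\lesssim d_{u_1}(q_1,y)+d_s(y,y')+d_{u_3}(y',q_4)\\
&\le d_{u_1}(q_1,y)+d_{u_1}(y,q_2)+d_s(q_2,q_3)+d_{u_3}(q_3,y')+d_{u_3}(y',q_4)\\
&\lesssim d_{u_1}(q_1,q_2)+d_s(q_2,q_3)+d_{u_3}(q_3,q_4)\\
&\lesssim\lambda_{u_4}-\lambda_{u_1}.
\end{aligned}$$
Thus Lemma 3.1 applies. ∎

*Proof of Theorem 1.1.* Apply Lemma 2.3 and Theorem 5.1, and multiply the lengths in $F$ by $r$. Contract the edges of length zero, and replace every other edge by a path of its length. The treewidth remains $2^{O(k^2)}$. The map induced by $\pi$ on $V(G)$ changes distances by $O_k(r)$, and every vertex is within distance $O_k(r)$ of its image. ∎

## 6 The treewidth has to increase

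We prove Theorem 1.3 in three steps. We construct a finite system of vectors, iterate it to obtain two families of shortest paths, and add cliques that constrain every possible target.

### 6.1 A finite system of switches

Let $I,J$ be disjoint sets of seven indices each, and put $\varepsilon:=1/20$. In this section, a *type* is a triple $(i,j,\theta)\in I\times J\times\{-1,1\}$.

**Lemma 6.1.** *There are finite nonempty families of vectors in $\mathbb Q^{I\cup J}$, called offsets and switches, with the following properties. Each switch $v$ has two incoming types $(i,j,\theta)$ and $(i',j',\theta')$, where $i\ne i'$ and $j\ne j'$. It also has two outlets $(o;i,j',1)$ and $(o';i',j,-1)$, where $o\ne o'$ are offsets. Moreover:*

1. *Every pair of an offset and a type is an outlet of exactly one switch. Every type is incoming for the same number $m$ of switches.*
2. *If $(i,j,\theta)$ is incoming for $v$, then $v_i-v_j=\theta$. Any two coordinates of $v$ differ by at most $12$.*
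3. *If $(o;i,j,\theta)$ is an outlet of $v$, then $u:=(v-o)/\varepsilon$ satisfies $u_i-u_j=\theta$ and $u_l\ge u_i+19$ for all $l\notin\{i,j\}$.*

*Proof.* A *pattern* is a vector in $\{0,2\}^{I\cup J}$ with exactly two zeros in $I$ and two in $J$. A *slot* is a triple $(o,i,j)$, where $o$ is a pattern, $i\in I$, and $j\in J$. It is *high* if $o_i=o_j=2$. A fraction $25/49$ of all slots is high.

Call slots $(o,i,j')$ and $(o',i',j)$ *compatible* if $i\ne i'$, $j\ne j'$, and there are $\theta,\theta'\in\{-1,1\}$ with
$$\begin{gathered}
o'_i-o'_j<\theta<o_i-o_j,\qquad o_{i'}-o_{j'}<\theta'<o'_{i'}-o'_{j'},\\
\theta+\theta'=(o_i-o_{j'})+(o'_{i'}-o'_j).
\end{gathered}\tag{4}$$
This relation is symmetric.

Every slot $(o,i,j')$ is compatible with a high slot. To see this, choose $i'\ne i$ and $j\ne j'$ with $o_{i'}=o_j=0$. Choose a pattern $o'$ with $o'_{i'}=o'_j=2$ and $o'_i=o'_{j'}=0$. Then (4) holds for $\theta=o_i-1$ and $\theta'=1-o_{j'}$.

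Let each slot that is not high spread weight $1$ evenly over its compatible high slots. The group $\operatorname{Sym}(I)\times\operatorname{Sym}(J)$ is transitive on high slots, so each receives weight $24/25$. The compatibility graph on the high slots is regular of positive degree. We weight its edges equally to supply the remaining $1/25$.

These weights form a symmetric doubly stochastic matrix. By Birkhoff's theorem, there is a permutation $\beta$ of the slots such that every slot is compatible with its image.

For each slot $(o,i,j')$ with image $(o',i',j)$, choose $\theta,\theta'$ as in (4). Define a switch, with the incoming types and outlets in the statement, by
$$v_i=0,\qquad v_j=-\theta,\qquad v_{j'}=o_{j'}-o_i-\varepsilon,\qquad v_{i'}=v_{j'}+\theta',$$
and $v_l=8$ for all other $l$. The four displayed coordinates lie in $[-4,4]$, so statement 2 holds.

Put $w:=v-o$ and $w':=v-o'$. From (4) and integrality we obtain
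$$\begin{aligned}
w_i-w_{j'}&=\varepsilon,& w_j-w_i&\ge1,& w_{i'}-w_{j'}&\ge1,\\
w'_{i'}-w'_j&=-\varepsilon,& w'_{j'}-w'_{i'}&\ge1,& w'_i-w'_j&\ge1.
\end{aligned}$$
For all other $l$, we have $w_l-w_i\ge2$ and $w'_l-w'_{i'}\ge2$. This gives statement 3, since $(1-\varepsilon)/\varepsilon=19$.

As $\beta$ is a permutation, every pair of a pattern and a type is an outlet exactly once. The sum of $\theta+\theta'$ over all switches is twice the sum of $o_i-o_j$ over all slots, which is zero. Both signs therefore occur equally often among the incoming types.

Finally, take one copy of all patterns and switches for each element of $\operatorname{Sym}(I)\times\operatorname{Sym}(J)$, with the indices permuted accordingly. The copies of the patterns are the offsets. Now every type is incoming equally often. ∎

We write $\sigma$ for the number of switches. There are $98$ types, and $\sigma\ge99$.

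### 6.2 Two families of shortest paths

Fix $n\ge2$. Take a rooted tree of depth $n$ in which each node of smaller depth has one child for every offset. We call its nodes *frames*.

The graph $\Gamma$ has one vertex for each frame and switch. Consider the child frame associated with an offset $o$. Its *input* of type $(i,j,\theta)$ is the vertex of the parent frame with outlet $(o;i,j,\theta)$. Join each vertex of the child frame to the inputs of its two incoming types. We direct these edges downwards and say that an edge of type $(i,j,\theta)$ *carries* $i$ and $j$.

Let $\mathcal P$ consist of the directed paths from the root frame to a leaf frame whose edges all carry a common index of $I$. Define $\mathcal Q$ in the same way using $J$. A *turn* of a path is a pair of consecutive edges.

**Lemma 6.2.** *Every edge lies on equally many paths of $\mathcal P$ and $\mathcal Q$, and no turn occurs in both families. There are positive integer edge lengths for which every path in $\mathcal P\cup\mathcal Q$ is the unique shortest path between its ends in the undirected graph $\Gamma$.*

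*Proof.* Let $l$ be one of the four indices of a switch. A corresponding vertex has exactly one incoming edge carrying $l$, unless it lies in the root frame. It has exactly $m$ outgoing edges carrying $l$, unless it lies in a leaf frame. An edge entering depth $b$ therefore lies on $m^{n-b}$ paths of each family. The two indices of an incoming edge continue into different child frames, so no turn is shared.

Give the root frame the center $0\in\mathbb Q^{I\cup J}$. If a frame of depth $b$ has center $z$, give its child for $o$ the center $z+\varepsilon^bo$. Give its vertex for a switch $v$ the position $z+\varepsilon^bv$.

Along an edge carrying $i,j$, the position changes by a positive multiple of $v-u$, with $v$ as in Lemma 6.1(2) and $u$ as in Lemma 6.1(3). The largest coordinates of this vector are exactly $i$ and $j$.

Let $g_l(x)$ be the $l$-th coordinate of the position of $x$, plus a large integer times its depth. Then every $g_l$ increases strictly along every edge. Define the length of an edge as the largest of these increases.

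Each $g_l$ is $1$-Lipschitz, and it increases at full speed exactly on the downward edges carrying $l$. Every path of $\mathcal P\cup\mathcal Q$ is therefore shortest. It is unique because each vertex has at most one incoming edge carrying $l$. The lengths are rational, so we may scale them to integers. ∎

### 6.3 Forcing common vertices in the target

*Proof of Theorem 1.3.* Put $k_0:=\sigma+97$, and let $k\ge k_0$. We may assume that $C$ is a positive integer. Use the construction above with $n:=2C+2$.

**The graphs.** Add $k+1-\sigma\ge98$ *dummy* vertices to each frame $t$, and make its $k+1$ vertices a clique $K_t$. In every child frame, choose one switch vertex and join it to all dummies of $t$. Give the new edges a common integer length larger than the total length of $\Gamma$. Call the resulting graph $\Gamma^+$, and write $\ell$ for its lengths. The paths in $\mathcal P\cup\mathcal Q$ remain unique shortest paths.

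The graph $\Gamma^+$ has treewidth at most $k$. Use the bags $K_t$, and insert two bags between a frame and each child. The first contains the dummies of the parent, the $98$ inputs of the child, and its chosen switch vertex. The second contains these inputs and all switch vertices of the child. Both have at most $k+1$ vertices.

Let $M$ be an integer, sufficiently large in terms of $\Gamma^+$ and $C$. Obtain $H$ by replacing each edge $e$ by a path with $M\ell(e)$ edges. For every turn of $\mathcal P$, join the two neighbors of its middle vertex on the corresponding paths. This gives $G$, and statement 1 of the theorem holds.

The number $\kappa$ of added edges does not depend on $M$, and $d_G\ge d_H-\kappa$. For $P=v_0\cdots v_n\in\mathcal P\cup\mathcal Q$, a shortest path of $G$ between its ends therefore follows the same subdivided edges as $P$. Thus
$$d_G(v_0,v_n)=\begin{cases}M\ell(P)-(n-1),&P\in\mathcal P,\\ M\ell(P),&P\in\mathcal Q.\end{cases}\tag{5}$$

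**A minor model in the target.** Suppose that $\psi$ and $F$ contradict statement 2. For $v\in V(\Gamma^+)$, let $X_v$ be the ball of radius $13C$ around $\psi(v)$. For an edge $e$ of $\Gamma^+$, join the images of consecutive vertices of its subdivision by shortest paths. Call their union $\widehat e$.

For large $M$, the balls are disjoint, and $\widehat e$ meets only the balls of its ends. A common vertex of $\widehat e$ and $\widehat{e'}$, for $e\ne e'$, comes from vertices of the two subdivisions at $H$-distance at most $6C+4$. It therefore lies in the ball of a common end.

Remove all balls from $\widehat e$, and let $Y_e$ be the component containing the image of a middle vertex of $e$. The sets $X_v$ and $Y_e$ are connected and pairwise disjoint, and $Y_e$ is adjacent to the balls of both ends of $e$.

**Separating bags.** Fix a tree decomposition of $F$ of width at most $k$. Let $t$ be a frame that is neither the root nor a leaf. Add each set $Y_e$ with $e$ inside $K_t$ to the ball of one end, choosing a switch vertex whenever possible. We obtain $k+1$ disjoint, connected, pairwise adjacent *branch sets*.

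By the Helly property for subtrees, some bag $Z_t$ meets all of them. It consists of exactly one vertex $z_v$ from the branch set of each $v\in K_t$.

No component of $F-Z_t$ is adjacent to every vertex of $Z_t$. Otherwise, the bag nearest to $Z_t$ that meets this component would contain $Z_t$ and one more vertex.

Let $A$ be the component of $\Gamma^+-K_t$ containing the root frame, and let $A'$ be the component containing a given child frame. Let $\widehat A$ be the union of the sets $X_v$ with $v\in A$ and the sets $Y_e$ with an end of $e$ in $A$. Define $\widehat{A'}$ likewise. Both sets are connected and avoid $Z_t$.

Every vertex of $K_t$ has a neighbor in $A\cup A'$. A component of $F-Z_t$ containing both $\widehat A$ and $\widehat{A'}$ would therefore be adjacent to all of $Z_t$. Hence $Z_t$ separates these two sets. A switch vertex $v$ of $t$ has neighbors in $A$ and in some such $A'$, so $z_v\in X_v$.

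For the switch vertices of the root and leaf frames, put $z_v:=\psi(v)$.

**Comparing the two families.** Let $P=v_0\cdots v_n\in\mathcal P\cup\mathcal Q$, and let $\gamma$ be a shortest path of $F$ from $\psi(v_0)$ to $\psi(v_n)$. For $0<b<n$, let $t$ be the frame of $v_b$. Then $\gamma$ contains some $z_v\in Z_t$.

This vertex is within distance $13C$ of some $\psi(x)$. Here $x=v$ if $v$ is a switch vertex, and otherwise $x$ lies on a subdivided edge between two dummies. Consequently,
$$d_G(v_0,x)+d_G(x,v_n)\le d_G(v_0,v_n)+29C.$$
If $v\ne v_b$, then passing through $x$ increases the $H$-distance by at least $M$. This is impossible for large $M$.

Thus $\gamma$ contains $z_{v_0},\dots,z_{v_n}$. They occur in this order, since their distances from $\psi(v_0)$ increase. Put $w(uv):=d_F(z_u,z_v)$ for every edge $uv$ of $\Gamma$. We have shown that $w(P)=d_F(\psi(v_0),\psi(v_n))$. By (5),
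$$w(P)-M\ell(P)\le C-(n-1)\quad(P\in\mathcal P),\qquad w(P)-M\ell(P)\ge-C\quad(P\in\mathcal Q).$$

All these paths have $n$ edges, and both families use every edge equally often. The averages of $w(P)-M\ell(P)$ over the two families are therefore equal. This gives $n-1\le2C$, contrary to our choice of $n$. ∎

## 7 Applications

We first consider cliquewidth. Distel [7] proved that a graph $G$ of cliquewidth at most $k$ has a vertex partition whose quotient $H$ has treewidth at most $k-1$, with each part contained in the closed neighborhood of a vertex. See also [3, Section 2.6].

*Proof of Corollary 1.2.* The quotient map $\varphi$ is onto and satisfies
$$d_H(\varphi(x),\varphi(y))\le d_G(x,y)\le3d_H(\varphi(x),\varphi(y))+2.$$
It is a $(3,1)$-quasi-isometry, so Theorem 1.1 applies. ∎

We next consider tree decompositions in which every bag is covered by $k$ balls of radius $r$. Nguyen, Scott, and Seymour [10] and Hickingbotham [8] proved that a graph with such a decomposition is quasi-isometric to a graph of treewidth at most $2k-1$, with constants depending only on $k$ and $r$. Theorem 1.1 removes the multiplicative error from this result.

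**Corollary 7.1.** *If a connected graph has a tree decomposition in which every bag is covered by $k$ balls of radius $r$, then it has a $(1,O_{k,r}(1))$-quasi-isometry to a graph of treewidth $2^{O(k^2)}$.*

A maximal independent subset of a bag dominates that bag. The case $r=1$ therefore includes all connected graphs of tree-independence number at most $k$.

## AI methodology

An AI system produced this paper, including its proofs. The proofs have not been refereed or formally verified.
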